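# An elementary proof of the Grodal–Lahtinen string module theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $BG$ be a semisimple $\ell$-compact group with a self-map $\sigma$. Grodal and Lahtinen proved that $H^*(BG^{h\sigma})$ is a module over the string topology algebra of $LBG$, compatibly with the Serre spectral sequences. They also showed that it is free of rank one exactly when the fundamental class of $G$ survives in $BG^{h\sigma}$. We prove both results using singular cochains and the ordinary Serre spectral sequence. The proof also removes the semisimplicity hypothesis.

## 1. Statement and background

All (co)homology has coefficients in a field $k$. Let $X$ be a simply connected space such that $G=\Omega X$ has finite-dimensional total cohomology, with top degree $d$. For a map $\sigma\colon X\to X$ put
$$X^{h\sigma}=\{\alpha\colon[0,1]\to X \mid \alpha(0)=\sigma\alpha(1)\}.$$
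Evaluation at $1$ gives a fibre sequence $G\xrightarrow{i}X^{h\sigma}\to X$. For $\sigma=\mathrm{id}$ the total space is the free loop space $LX$. Write $\mathbb H^n=H^{n+d}$, and write $\mathbb E_r^{s,t}=E_r^{s,t+d}$ for the shifted Serre spectral sequence.

The *string pairing*
$$\circ\colon \mathbb H^*(LX)\otimes H^*(X^{h\sigma})\to H^*(X^{h\sigma})$$
restricts a cross product to $LX\times_X X^{h\sigma}$ and then integrates along the homotopy fibre of the concatenation map $LX\times_X X^{h\sigma}\to X^{h\sigma}$. The precise formula is (3) below.

**Theorem A.**

1. The string pairing makes $\mathbb H^*(LX)$ an associative, graded commutative, unital $H^*(X)$-algebra. It makes $H^*(X^{h\sigma})$ a unital module over this algebra, extending the cup product action of $H^*(X)$.
2. $\mathbb E_r(LX)$, $r\ge2$, is a spectral sequence of algebras converging strongly to the algebra $\mathbb H^*(LX)$. As an algebra, $\mathbb E_2=H^*(X)\otimes\mathbb H^*(G)$, where $(\mathbb H^*(G),\circ)$ is isomorphic to the Pontryagin algebra $H_{-*}(G)$.
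3. $E_r(X^{h\sigma})$ is a spectral sequence of modules over $\mathbb E_r(LX)$, converging strongly to the module $H^*(X^{h\sigma})$. Its $E_2$-page is free of rank one on a generator of $E_2^{0,d}$.

**Theorem B.** The following are equivalent.

1. The map $i_*\colon H_d(G)\to H_d(X^{h\sigma})$ is nonzero.
2. $H^*(X^{h\sigma})$ is a free graded $\mathbb H^*(LX)$-module of rank one.
3. For some $x\in H^d(X^{h\sigma})$, the map $y\mapsto y\circ x$ induces an isomorphism of $H^*(X)$-algebras $\operatorname{gr}H^*(LX)\to\operatorname{gr}H^*(X^{h\sigma})$, for the cup products and the Serre filtrations.

A connected $\ell$-compact group $X=BG$ satisfies our hypothesis with $k=\mathbb F_\ell$. The $\ell$-completed classifying space of a finite group of Lie type in characteristic different from $\ell$ has the form $BG^{h\sigma}$ [F, Theorem 12.2], which motivates the theorems.

### Previous results

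Chataur and Menichi [CM] constructed the associative and commutative product on $\mathbb H^*(LX)$, with signs settled by Kuribayashi and Menichi [KM]. A unit was found for compact Lie groups in characteristic $2$ [HL], and when $H^*(X)$ is polynomial [KM].

Theorems A and B for **semisimple** $\ell$-compact groups are the two main structural theorems of Grodal and Lahtinen [GL]. They are the first two theorems of that paper, with the spectral sequence statement spelled out in its Theorem 4.1. I know of no other proof.

Their proof constructs the pairing three times and then shows that the constructions agree:

- Fibre integration gives bilinearity and the comparison with [CM].
- A construction in parametrized $\ell$-complete spectra gives associativity and the unit.
- A construction by fibrewise duality gives the spectral sequences.

The last two rest on Lahtinen's theory of twisted umkehr maps [L], including the Costenoble–Waner dualizability of $G$. That dualizability fails for the $\ell$-completed circle. For general connected groups, Grodal and Lahtinen note that the first and third constructions can be carried out, but they cannot compare them, and they leave the theorems as an expectation [GL, Remarks 1.3 and 3.15].

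### What is new

We use only fibre integration. Two short lemmas replace the other two constructions, the comparisons and all use of [L].

- **Lemma 1.** Fibre integration can be done simplex by simplex on cochains. It therefore respects Serre filtrations, which gives the spectral sequence pairings.
- **Lemma 2.** If a fibration with Poincaré duality fibre and trivial monodromy has a section, the top class of the fibre extends to the total space. Multiplication by such an extension is bijective, which forces a unit to exist.

The resulting proof covers every connected $\ell$-compact group, and so includes non-semisimple examples such as $\mathrm{GL}_n(\mathbb F_q)$. It uses no result of [GL], [L], [CM] or [KM]. We do not revisit the later theorems of [GL] on when the conditions of Theorem B hold.

The path spaces $P(f,g)$, the triangle model of concatenation and the $E_2$-comparison behind Theorem B are ideas from [GL]. Lemma 1 is an acyclic carrier argument. Lemma 2 combines the device of retracting a closed manifold onto the base with duality for the total space of a fibration; compare Gottlieb [G1, G2]. For related Gysin maps of spectral sequences in the string topology of manifolds, see [Me]. I do not claim that the lemmas are new in isolation. The new point is that they suffice.

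## 2. Classical input

Spaces are compactly generated weak Hausdorff, and fibrations of spaces are Hurewicz fibrations. Passing to singular simplicial sets turns them into Kan fibrations. Cochains are unnormalized, with $(\delta u)(c)=u(\partial c)$ and the Alexander–Whitney cup product. We write cup products by juxtaposition.

**Duality for $G$.** The algebra $H^*(G)$ is a *Poincaré duality algebra* of dimension $d$. This means that $H^d(G)\cong k$ and the pairings $H^j(G)\otimes H^{d-j}(G)\to H^d(G)$ are perfect. Indeed, $H^*(G)$ is a finite-dimensional connected commutative Hopf algebra. After extending scalars to a perfect field, Borel's theorem [MM, Theorem 7.11] expresses it as a tensor product of algebras $k[x]/(x^h)$.

**The Serre spectral sequence** ([Mc, Chapter 5], [Ma, §32]). For a Kan fibration $\pi\colon Y\to B$, let $F^s$ consist of the cochains on $Y$ that vanish on $\pi^{-1}(\mathrm{sk}_{s-1}B)$. This filtration is finite in each degree and satisfies $F^sF^{s'}\subset F^{s+s'}$. Its spectral sequence is the Serre spectral sequence.

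We recall how the first page is computed. Given a simplex $\Delta^s\to B$ and a subcomplex $A\subset\Delta^s$, let $Y_A$ be the pullback of $Y$ to $A$. Restriction gives
$$E_1^{s,t}\cong\prod H^{s+t}(Y_{\Delta^s},Y_{\partial\Delta^s}),$$
a product over the nondegenerate $s$-simplices of $B$. Each factor is identified with $H^t$ of a fibre by iterating the isomorphisms
$$H^j(Y_{\Delta^{s-1}},Y_{\partial\Delta^{s-1}})\xleftarrow{\ \cong\ }H^j(Y_{\partial\Delta^s},Y_\Lambda)\xrightarrow[\cong]{\ \delta\ }H^{j+1}(Y_{\Delta^s},Y_{\partial\Delta^s}).\tag{1}$$
Here $\Delta^{s-1}$ is the zeroth face and $\Lambda$ is the union of the other faces.

This gives a multiplicative identification $E_2^{s,t}=H^s(B;\mathcal H^t(F))$, where $F$ is the fibre. If the monodromy on $H^*(F)$ is trivial and $H^*(F)$ is finite-dimensional, then $E_2=H^*(B)\otimes H^*(F)$, with
$$(a\otimes u)(b\otimes v)=(-1)^{|u||b|}ab\otimes uv.$$

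## 3. Two lemmas on fibrations

Call a fibration $p\colon Z\to Y$ *oriented of dimension $n$* if each fibre $F$ has $H_j(F)=0$ for $j>n$ and is given a basis element $[F]$ of the one-dimensional space $H_n(F)$, invariant under transport along paths. Equivalently, one specifies the dual generators of $H^n(F)$. Over a path-connected base, two orientations differ by a nonzero scalar.

The classical *integration along the fibre* is the edge map
$$p_!\colon H^{s+n}(Z)\twoheadrightarrow E_\infty^{s,n}\subset E_2^{s,n}=H^s(Y).$$

**Lemma 1.** Let $p\colon Z\to Y$ be oriented of dimension $n$. Then $p_!$ is induced by a map $p_\sharp\colon C^{*+n}(Z)\to C^*(Y)$ that commutes with $\delta$ and has the following property. For every fibration $Y\to B$, it preserves the Serre filtrations over $B$, and on $E_2$-pages it induces the coefficient homomorphism given by the maps
$$(p_b)_!\colon H^{*+n}(Z_b)\to H^*(Y_b)$$
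on the fibres over $b\in B$.

*Proof.* Work with simplicial sets. For each simplex $y\colon\Delta^m\to Y$, degenerate or not, let $Z_y=\Delta^m\times_YZ$. It has the homology of a fibre, and it contains $Z_{d_jy}$ over the $j$th face. We choose chains $c_y\in C_{m+n}(Z_y)$ by induction on $m$. For $m=0$, take a cycle representing the orientation. For $m>0$, solve
$$\partial c_y=\sum_j(-1)^jc_{d_jy}.\tag{2}$$
For $m=1$, the right side is a boundary because the orientation is invariant under transport. For $m\ge2$, it is a cycle by induction and the simplicial identities. Its degree is $m+n-1>n$, so it is again a boundary.

Define $(p_\sharp u)(y)$ to be the value of $u$ on the image of $c_y$ in $Z$. By (2), $p_\sharp$ commutes with $\delta$.

For any simplicial map $Y'\to Y$, the same chains define $p_\sharp$ for the pulled-back fibration, and these maps commute strictly with pullback of cochains. Taking $Y'$ to be the preimage of a skeleton of $B$ shows that $p_\sharp$ preserves the filtrations. Taking $Y'=Y_A$ shows that it commutes with the product decomposition of $E_1$ and with the maps (1). So on $E_1$, and hence on $E_2$, it is the coefficient homomorphism induced by the maps $(p_b)_\sharp$.

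It remains to see that $p_\sharp$ induces $p_!$; the same then holds for each $p_b$. Apply the preceding paragraph with $B=Y$. The spectral sequence of $\mathrm{id}_Y$ is concentrated in row zero, and the coefficient map $H^n(F)\to k$ is evaluation on $[F]$. Thus $p_\sharp$ induces exactly the edge map above. ∎

We use three standard rules for fibre integration.

**(a) Naturality.** It commutes with maps of oriented fibrations that induce orientation-preserving homology isomorphisms on fibres.

**(b) Projection formula.** We have $p_!(p^*a\cdot u)=a\cdot p_!u$, and hence $p_!(u\cdot p^*a)=(-1)^{n|a|}p_!u\cdot a$.

**(c) Composition.** If $q\colon Z'\to Z$ is oriented of dimension $n'$ and has trivial monodromy, then $pq$ has an induced orientation of dimension $n+n'$, and $(pq)_!=p_!q_!$.

Rules (a) and (b) follow from the naturality and multiplicativity of the Serre spectral sequence. For (c), restrict $q$ to $q_y\colon Z'_y\to Z_y$ over a point $y\in Y$. The spectral sequence of $q_y$ shows that $H^*(Z'_y)$ vanishes above degree $n+n'$, and that $(q_y)_!\colon H^{n+n'}(Z'_y)\to H^n(Z_y)$ is an isomorphism. This orients $pq$. By Lemma 1, $q_\sharp$ induces a map of spectral sequences over $Y$ that is the identity of $H^*(Y)$ between the top rows of $E_2$. Hence $(pq)_!=p_!q_!$.

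**Lemma 2.** Let $F\to Y\to B$ be a fibration over a path-connected space, with trivial monodromy on $H^*(F)$. Suppose that $H^*(F)$ is a finite-dimensional Poincaré duality algebra with top degree $d$. If the fibration has a section, then $H^d(Y)\to H^d(F)$ is onto.

*Proof.* First let $B$ be a closed connected oriented $m$-manifold. We claim that for all $r\ge2$ the products
$$E_r^{s,t}\otimes E_r^{m-s,d-t}\to E_r^{m,d}\cong k$$
are perfect pairings. This holds for $E_2=H^*(B)\otimes H^*(F)$. No nonzero differential enters or leaves the corner $(m,d)$. By the Leibniz rule, $d_r$ is therefore its own adjoint up to sign, so the pairing remains perfect on $E_{r+1}$.

The section makes $H^m(B)\to H^m(Y)$ injective, so $E_\infty^{m,0}\ne0$. By duality $E_\infty^{0,d}\ne0$, which is the assertion.

In general, we must show that a fundamental cycle of $F$ does not bound in $Y$. Pulling back along a weak equivalence, we may assume that $B$ is a simplicial complex. If the cycle bounds, then it bounds in $Y|_K$ for some finite connected subcomplex $K$.

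Embed $K$ in a Euclidean space and let $M$ be the double of a regular neighbourhood. Then $M$ is a closed connected oriented manifold that retracts onto $K$. Pull $Y|_K$ back along the retraction. The resulting fibration satisfies the hypotheses, and its total space contains $Y|_K$, so the cycle bounds there. This contradicts the manifold case. ∎

## 4. The pairing

Let $B$ be a path-connected space, with maps $f_0,\dots,f_n\colon B\to X$. For a subcomplex $K$ of the topological simplex $\Delta^n$, put
$$P_K=\{(b,\alpha)\in B\times\operatorname{Map}(K,X)\mid \alpha(j)=f_j(b)\text{ for every vertex }j\text{ of }K\}.$$
We name faces by their vertices. For $K'\subset K$, restriction $p_{K'}\colon P_K\to P_{K'}$ is a fibration over $B$. It is a homotopy equivalence if $K'$ is a deformation retract of $K$ containing all its vertices.

Write $P(f_0,f_1)=P_{01}$. For $B=X$ we have $P(\mathrm{id},\mathrm{id})=LX$ and $P(\sigma,\mathrm{id})=X^{h\sigma}$.

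The fibration $P(f,g)\to B$ is pulled back from $X^{[0,1]}\to X\times X$, whose base is simply connected. So its monodromy is trivial, and the cohomology ring of every fibre is canonically $H^*(G)$. Also, $P(f,g)$ is path connected. Write $i^*$ for restriction to a fibre, and fix a generator $\omega\in H^d(G)$.

The triangle deformation retracts onto any two of its sides. This has two consequences:

- The map $(p_{12},p_{01})\colon P_{012}\to P_{12}\times_BP_{01}$ is a homotopy equivalence, under which $p_{02}$ becomes concatenation of paths.
- The map $(p_{02},p_{01})\colon P_{012}\to P_{02}\times_BP_{01}$ is a homotopy equivalence over $P_{02}$. So $p_{02}$ has trivial monodromy, and we orient it by the class $p_{01}^*\omega$ on each fibre.

Write $|x|$ for the ordinary degree of a class and $\|x\|=|x|-d$ for its shifted degree. For $x\in\mathbb H^*P(f_1,f_2)$ and $y\in\mathbb H^*P(f_0,f_1)$, define
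$$x\circ y=(-1)^{d\|y\|}\,(p_{02})_!\,(p_{12}^*x\cdot p_{01}^*y)\ \in\ \mathbb H^*P(f_0,f_2).\tag{3}$$

By (a), the pairing is natural in $B$. By (b), it is bilinear for the cup product action of $a\in H^*(B)$:
$$(ax)\circ y=a(x\circ y)=(-1)^{|a|\|x\|}\,x\circ(ay).\tag{4}$$

When $B$ is a point, (3) is a product on $\mathbb H^*(G)$. It does not depend on the point $(f_0,f_1,f_2)\in X^3$, by naturality applied to a path in $X^3$. Thus for every $B$,
$$i^*(x\circ y)=i^*x\circ i^*y.\tag{5}$$

## 5. Proof of Theorem A

### Step 1. The fibre

We show that $(\mathbb H^*(G),\circ)$ is the Pontryagin algebra, with unit $\omega$.

Take $B$ to be a point and all $f_j$ to be the basepoint. Identify $P_{012}$ with $G\times G$ up to homotopy, so that $p_{02}$ is the multiplication $\mu$. Our orientation gives $\mu_!(1\times\omega)=1$. Since $\mu^*\omega\cdot(1\times\omega)=\omega\times\omega$, rule (b) gives $\mu_!(\omega\times\omega)=\omega$.

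Let $\int$ denote the coefficient of $\omega$. For $u\in H^*(G)$, write $\mu^*u=\sum u'\times u''$. Then (b) gives
$$\int u\cdot(x\circ y)=(-1)^{\|x\|\|y\|}\sum\Big(\int u'x\Big)\Big(\int u''y\Big).$$
Indeed, only terms with $|u''|=-\|y\|$ contribute, and their sign is $(-1)^{d\|y\|+|u''||x|}=(-1)^{\|x\|\|y\|}$.

By Poincaré duality, the formula
$$\langle u,Dx\rangle=(-1)^{j(j-1)/2}\int ux$$
defines isomorphisms $D\colon\mathbb H^{-j}(G)\to H_j(G)$. The preceding identity says that $D(x\circ y)=\mu_*(Dx\times Dy)$. Finally, $D\omega$ is the class of a point.

### Step 2. Associativity

Take four maps $f_0,\dots,f_3$ and classes $x,y,z$ on $P_{23},P_{12},P_{01}$ respectively. Consider the subcomplexes $K=023\cup012$ and $K'=013\cup123$ of $\Delta^3$. Then
$$P_K=P_{023}\times_{P_{02}}P_{012},\qquad P_{K'}=P_{013}\times_{P_{13}}P_{123}.$$
On each of $P_K$, $P_{K'}$ and $P_{0123}$, write $w=p_{23}^*x\cdot p_{12}^*y\cdot p_{01}^*z$. Rules (a)–(c) give
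$$x\circ(y\circ z)=(-1)^{d\|y\|}\,(P_K\to P_{03})_!\,w,$$
$$(x\circ y)\circ z=(-1)^{d+d\|y\|}\,(P_{K'}\to P_{03})_!\,w.$$

Both $K$ and $K'$ are deformation retracts of $\Delta^3$. By (a), both integrals are therefore integrals of $w$ along $P_{0123}\to P_{03}$, for two possibly different orientations. Since $P_{03}$ is path connected,
$$(x\circ y)\circ z=\lambda\;x\circ(y\circ z)$$
for a scalar $\lambda$ independent of $x,y,z$. The ratio of the orientations, and hence $\lambda$, is unchanged when we restrict to a point of $B$. There we may take $x=y=z=\omega$, and Step 1 gives $\lambda=1$.

### Step 3. Spectral sequences

Replace $(p_{02})_!$ in (3) by $(p_{02})_\sharp$. This defines $\circ$ on cochains, and
$$\delta(x\circ y)=\delta x\circ y+(-1)^{\|x\|}x\circ\delta y.$$
Pullbacks and cup products respect the Serre filtrations over $B$. So does $(p_{02})_\sharp$, by Lemma 1. Hence $F^s\circ F^{s'}\subset F^{s+s'}$.

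This pairing of filtered complexes induces pairings
$$\mathbb E_r^{s,t}P(f_1,f_2)\otimes\mathbb E_r^{s',t'}P(f_0,f_1)\to\mathbb E_r^{s+s',t+t'}P(f_0,f_2).$$
They satisfy the Leibniz rule, each induces the next, and the pairing on $\mathbb E_\infty$ is the associated graded of (3). Convergence is strong because the filtrations are finite in each degree. By Lemma 1 and the formula for the cup product on $E_2$, the pairing on $\mathbb E_2=H^*(B)\otimes\mathbb H^*(G)$ is
$$(a\otimes u)\circ(b\otimes v)=(-1)^{\|u\||b|}\,ab\otimes(u\circ v).\tag{6}$$

We record the consequence that gives both the unit and Theorem B.

> **(∗)** Let $x\in\mathbb H^0P(f,g)$ satisfy $i^*x=\omega$. For every $h\colon B\to X$, the maps
> $$-\circ x\colon\mathbb H^*P(g,h)\to\mathbb H^*P(f,h),\qquad x\circ-\colon\mathbb H^*P(h,f)\to\mathbb H^*P(h,g)$$
> are bijective. They come from maps of spectral sequences that are the identity of $H^*(B)\otimes\mathbb H^*(G)$ on $\mathbb E_2$.

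Indeed, multiplication by a cocycle representing $x$ is a filtered cochain map. That cocycle has class $1\otimes\omega$ in $\mathbb E_2^{0,0}$. By (6) and Step 1, the map is the identity on $\mathbb E_2$. It is therefore an isomorphism on all later pages and on cohomology.

### Step 4. Units

The fibration $P(f,f)\to B$ has a section given by constant paths. By Lemma 2, there is a class $e\in\mathbb H^0P(f,f)$ with $i^*e=\omega$. By (∗), there is a unique $\mathbf 1\in\mathbb H^0P(f,f)$ with $e\circ\mathbf 1=e$.

For $z\in\mathbb H^*P(h,f)$, associativity gives $e\circ(\mathbf 1\circ z)=e\circ z$. Cancelling $e$ by (∗), we get $\mathbf 1\circ z=z$. In particular $\mathbf 1\circ e=e$. For $y\in\mathbb H^*P(f,h)$ we then have $(y\circ\mathbf 1)\circ e=y\circ e$, so $y\circ\mathbf 1=y$. Thus $\mathbf 1$ is a two-sided unit.

By (5), $i^*\mathbf 1=\omega$. So $1\otimes\omega$ is a permanent cycle, represented by $\mathbf 1$. By (4), the map $a\mapsto a\mathbf 1$ makes $\mathbb H^*P(f,f)$ an $H^*(B)$-algebra, and $(a\mathbf 1)\circ z=az$.

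### Step 5. Commutativity for $LX$

This is known from [CM, KM]. For completeness we give the rotation argument indicated in [GL].

Take $B=X$ and all $f_j=\mathrm{id}$, so that $P_{012}\simeq LX\times_XLX$. Let $\tau$ be a self-equivalence of $P_{012}$ corresponding to the interchange of the two loops. Rotating loops through half a turn gives $p_{02}\tau\simeq p_{02}$. Lifting this homotopy, we may assume that $p_{02}\tau=p_{02}$.

By (a), $(p_{02})_!\tau^*=\lambda(p_{02})_!$ for a scalar $\lambda$. Applied to $p_{12}^*x\cdot p_{01}^*y$, this reads
$$\lambda\,x\circ y=(-1)^{d+\|x\|\|y\|}\,y\circ x.$$
Taking $x=y=\mathbf 1$ gives $\lambda=(-1)^d$, so the product is graded commutative.

### Conclusion

Take $B=X$ and the maps $\mathrm{id}$ and $\sigma$. Steps 2, 4 and 5 prove part 1.

By (6) and Step 1, $\mathbb E_2(LX)$ is the stated associative unital algebra, and $E_2(X^{h\sigma})$ is the free module over it on $1\otimes\omega$. Associativity passes to the later pages. So does unitality, because the unit of $\mathbb E_2(LX)$ is a permanent cycle. Together with Step 3, this proves parts 2 and 3. ∎

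## 6. Proof of Theorem B

**(1) ⇒ (3).** Dualizing (1) gives a class $x\in H^d(X^{h\sigma})$ with $i^*x=\omega$. By (∗), the map $-\circ x$ induces an isomorphism of spectral sequences $E_r(LX)\to E_r(X^{h\sigma})$ that is the identity of $H^*(X)\otimes H^*(G)$ on $E_2$. The identity preserves cup products and the map from $H^*(X)$. Hence so does the induced isomorphism on $E_\infty$.

**(3) ⇒ (2).** The filtrations are finite in each degree, so $-\circ x$ is bijective. Thus $x$ is a free generator.

**(2) ⇒ (1).** Let $x$ be a homogeneous free generator. The lowest nonzero degree of the algebra is $-d$ and that of the module is $0$, so $|x|=d$. Write $1\in H^0(X^{h\sigma})$ as $y\circ x$. By (5), $i^*y\circ i^*x=1\ne0$. So $i^*x\ne0$ in $H^d(G)$, which is dual to (1). ∎

## 7. Agreement with the conventions of [GL]

The pairing of [GL, §3.2] integrates the same class along the same fibration $p_{02}$. Their orientation, like ours, is pulled back from the universal case $B=X^3$, so the two differ by a constant. Their fibre integration carries an extra sign $(-1)^{ds}$ in target degree $s$, and their prefactor is $(-1)^{d\|x\|}$. These signs multiply to $(-1)^d(-1)^{d\|y\|}$. Hence their pairing is exactly (3) for a suitable choice of $\omega$.

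They also insert suspension signs in the $H^*(B)$-action on $\mathbb H^*$, in the differentials of $\mathbb E_r$, and in the action on the unshifted module. The automorphism $x\mapsto(-1)^{d\|x\|}x$ of the shifted groups preserves $\circ$ and converts our conventions into theirs. Theorems A and B therefore concern the same algebra, module and spectral sequences as [GL].
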